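\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\zo}{\{0,1\}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\RP}{\mathsf{RP}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\RTIME}{\mathsf{RTIME}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\VCdim}{\mathrm{VCdim}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}
\setlist[enumerate,1]{label=(\roman*)}

\title{Computational-Statistical Tradeoffs from NP-hardness,\\ without Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
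How many samples does a learner need if it must also be fast? Blanc, Koch, Strassle, and Tan showed that, under worst-case assumptions about $\NP$, the answer can be an arbitrarily large polynomial even for a class of VC dimension~$1$. Their proof passes through Arthur--Merlin protocols and relies on constant-rate codes with a polynomial-time decoder.

We prove the same theorem with neither. Our reduction grows a certificate one bit at a time, and keeps a candidate if the learner, trained on that candidate, reproduces it. The analysis consists of two observations:
\begin{itemize}
\item[$\circ$] The correct candidate is usually kept, by the definition of learning.
\item[$\circ$] With $m$ samples, at most $2^m$ candidates pass any one test, by the pigeonhole principle.
\end{itemize}
All that is left of the coding theory is a one-paragraph distance bound, which we include. The proof is self-contained.
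\end{abstract}

\section{Introduction}

The VC dimension of a concept class determines how many samples it takes to PAC learn the class when running time is unlimited~\cite{BEHW89}. Efficient learners may need more. A class for which they provably do, and for which enough extra samples restore efficiency, exhibits a \emph{computational-statistical tradeoff}.

\paragraph{Existing tradeoffs.} The earliest examples, beginning with those of Decatur, Goldreich, and Ron~\cite{DGR00}, rest on cryptographic assumptions. Worst-case assumptions seemed harder to use, in part because of the barriers of Applebaum, Barak, and Xiao~\cite{ABX08}. Blanc, Koch, Strassle, and Tan~\cite{BKST25} gave the first tradeoff based on $\NP$-hardness. Their lower bound applies to improper learners and is sharp if $\NP$ requires exponential time.

\paragraph{Is a decoder necessary?} A concept in~\cite{BKST25} stores the encoding of an $\NP$ certificate under an error-correcting code. Merlin supplies the labels of a small sample, the learner turns them into a corrupted codeword, and Arthur decodes it. The code needs constant rate, for the tradeoff to be sharp, and a polynomial-time decoder for a constant fraction of errors. This is the one deep ingredient of the proof. It is imported from the expander codes of Sipser and Spielman~\cite{SS96}, built on the explicit expanders of~\cite{CRVW02}. Concatenated algebraic codes could be substituted, but they too come with a decoding algorithm that has to be designed and analyzed.

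\section{This Work}

We show that the learner can do the decoder's job, and obtain an elementary proof of the main theorem of~\cite{BKST25}.

\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
\begin{theorem}[\cite{BKST25}; stated formally as Theorem~\ref{thm:main}]\label{thm:intro}
Given $p=p(n)\ge n$, one can construct a class $\C$ of size-$O(p)$ decision trees on $n+O(\log p)$ variables, with VC dimension $1$, such that:
\begin{enumerate}
\item {\bf Slow learning:} $O(1)$ samples and $2^{O(p)}$ time suffice to learn $\C$.
\item {\bf Hardness:} If $m$ samples and $t$ time suffice, then all of $\NTIME(p)$ can be decided in randomized time $2^m\, t\log t\cdot\poly(p)$.
\item {\bf Fast learning:} $O(p)$ samples and $O(p)$ time suffice to learn $\C$.
\end{enumerate}
\end{theorem}
\end{tcolorbox}

\noindent Table~\ref{tab} compares the two proofs. The first row is the main difference.

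\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|p{6.1cm}|p{5.8cm}|}
\hline
 & \cite{BKST25} & This work\\ \hline\hline
Code & Distance and efficient decoding, cited from \cite{SS96,CRVW02} & Distance only, proved in Lemma~\ref{lem:distance}\\ \hline
Lower bound & An Arthur--Merlin protocol, followed by its simulation & A direct search\\ \hline
Upper bounds & Two arguments, one by Occam's razor & One inequality\\ \hline
\end{tabular}
\caption{Ingredients of the two proofs.}\label{tab}
\end{table}

\paragraph{Relation to earlier work.} The template for the class is from~\cite{BKST25}: every positive example names the instance, and the labels encode its lexicographically first certificate. So is the insight that the $2^m$ labelings of a sample account for the cost of the reduction. Certificates were encoded earlier to show that approximating them is hard~\cite{GHLP99,KS99}. Our code and its analysis are Justesen's~\cite{Jus72}. The pigeonhole step is the packing argument behind Benedek and Itai's sample lower bound~\cite{BI91}. Extending and pruning a list of prefixes is a classical technique, used for example in~\cite{OW91,KM93,Ogi95}. What we add is to give every prefix its own concept and to use the packing argument as the pruning rule. This is what removes the decoder.

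\section{Technical Overview}

Suppose someone proposes a string $u$ as the certificate. We can test the proposal: label $m$ random examples according to $\Enc(u)$, run the learner, and check that its hypothesis is close to $\Enc(u)$. The true certificate is likely to pass. Few strings can pass together, since the learner sees only $m$ bits that depend on $u$, and one hypothesis cannot be close to two codewords.

The obstacle is that there are $2^p$ strings to test. We therefore put a concept in the class for each \emph{prefix} of the certificate. The same test then applies at every length, and we only need to try the one-bit extensions of strings that have already passed. Naming the length of the prefix costs $O(\log p)$ extra variables and has no effect on the VC dimension.

\section{Discussion}

The reduction is sequential, but its calls to the learner need not be: one may run the learner in advance on all $2^m$ labelings of each unlabeled sample. It is thus a nonadaptive blackbox reduction, like that of~\cite{BKST25}. It also works with any efficiently encodable code of constant rate and distance, whether or not that code can be decoded efficiently. We treat only the main theorem of~\cite{BKST25}, and not its variants for online and uniform-distribution learning.

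\section{Preliminaries}\label{sec:prelim}

Throughout, $p=p(n)\ge n$ is a time constructible growth function. Logarithms are base $2$.

\subsection{Learning theory}

An algorithm \emph{learns $\C$ to error $\eps$} if the following holds for all $f\in\C$ and all distributions $\D$. Given independent examples $(y,f(y))$ with $y\sim\D$, with probability at least $2/3$ it outputs a hypothesis $h$ such that $\Pr_{y\sim\D}[h(y)\ne f(y)]\le\eps$. The \emph{VC dimension} of $\C$ is the largest size of a set on which $\C$ realizes every labeling.

We account for time as in~\cite{BKST25}. Drawing an example or accessing a table takes one step, and the hypothesis of a time-$t$ learner can be evaluated in time $O(t\log t)$. Learners are clocked, so their time and sample bounds hold even on examples that no concept explains.

\subsection{Complexity theory}

$\RTIME(T)$ contains the languages decided in time $O(T)$ by a randomized algorithm that accepts members with probability at least $2/3$ and never accepts nonmembers. $\NTIME(T,p)$ contains those with a time-$O(T)$ verifier and $O(p)$-bit certificates.

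As in the proof in~\cite{BKST25}, a language in $\NTIME(p)$ is given by a time-$O(p(n))$ Turing machine verifier whose certificates lie in $\zo^{p(n)}$.\footnote{Certificates of $c\cdot p(n)$ bits are covered by applying the theorem to $c\cdot p$, which changes none of its asymptotic bounds. Alternatively, keep the same class and pad inputs to a length $n'$ with $p(n')\ge c\cdot p(n)$. The bound in part~(ii) is then evaluated at $n'$.} Fix an enumeration of Turing machines and a universal machine that simulates each of them with at most quadratic overhead. For $x\in\zo^n$ and $w\in\zo^{p}$, set $U(e,x,w)=1$ if the simulation of machine $e$ on $(x,w)$ accepts within $p^3$ steps of the universal machine, and $U(e,x,w)=0$ otherwise. If machine $e$ is a verifier as above, it agrees with $U(e,\cdot,\cdot)$ for all large $n$.

A class is \emph{$\mathsf{K}$-enumerable} if some $\poly(p)$-time algorithm, with an oracle for a language in $\mathsf{K}$, maps seeds to circuits so that the functions computed are exactly the members of the class.

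\subsection{The code}

Let $k\ge14$ be the least integer with $k2^{k-1}>p$, so that $k2^k=O(p)$. Identify the field $\F=\F_{2^k}$ with $\zo^k$ by a choice of basis. Given a string $u$ of length at most $p$, pad it to a string $u10\cdots0$ of $k2^{k-1}$ bits, and read this as the coefficients of a polynomial $P_u$ over $\F$ of degree less than $2^{k-1}$. These polynomials are distinct and nonzero. Define
\[
\Enc(u)=\big(P_u(\alpha),\ \alpha P_u(\alpha)\big)_{\alpha\in\F},
\]
followed by zeros until the length $N$ is a power of two. Then $N<4k2^k=O(p)$ and $\Enc(u)\neq 0^N$. Since $|\F|=O(p)$, we can construct $\F$ by exhaustive search and compute $\Enc$ in $\poly(p)$ time.

\begin{lemma}[Justesen]\label{lem:distance}
If $u\ne v$, then $\Enc(u)$ and $\Enc(v)$ differ in more than $N/100$ positions.
\end{lemma}

\begin{proof}
Let $R=P_u-P_v$. We count the ones in the blocks $(R(\alpha),\alpha R(\alpha))$. More than $2^{k-1}$ elements $\alpha$ have $R(\alpha)\ne0$, and their blocks are distinct, because $\alpha$ is the ratio of the two halves. The number of $2k$-bit strings with at most $k/6$ ones is
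\[
\sum_{i\le k/6}\binom{2k}{i}\le 8^{k/6}\Big(1+\frac18\Big)^{2k}<1.8^k\le 2^{k-2}.
\]
So more than $2^{k-2}$ blocks have more than $k/6$ ones each, for a total exceeding $k2^k/24>N/100$.
\end{proof}

\section{The hard concept class and its basic properties}

\subsection{One concept for every prefix}

\begin{definition}
An \emph{index} is a triple $z=(e,x,j)$, where $x\in\zo^n$ and $e,j$ are integers written with $\lceil\log(p+1)\rceil$ bits each. Let $w(e,x)$ be the lexicographically first $w\in\zo^p$ with $U(e,x,w)=1$, or $0^p$ if there is none. Let $u_z$ consist of the first $\min(j,p)$ bits of $w(e,x)$. For an index $z'$ and a position $i\in[N]$, put
\[
f_z(z',i)=\begin{cases}\Enc(u_z)_i&\text{if }z'=z,\\ 0&\text{otherwise.}\end{cases}
\]
The class $\C$ consists of all the functions $f_z$. They have $n+O(\log p)$ Boolean variables.
\end{definition}

\subsection{Formal statement of Theorem~\ref{thm:intro}}

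\begin{theorem}\label{thm:main}
Let $p(n)\ge n$ be a time constructible growth function, and let $\eps^\star=1/200$. Every member of $\C$ has a decision tree, and a circuit, of size $O(p(n))$. Moreover:
\begin{enumerate}
\item $\C$ has VC dimension $1$ and is $\NTIME(p(n)\log p(n),p(n))$-enumerable. For any $\eps>0$ it can be learned to error $\eps$ by drawing $O(1/\eps)$ samples and then computing for $2^{O(p(n))}$ steps.
\item If $\C$ can be learned to error $\eps^\star$ with $m(n)$ samples in time $t(n)$, then
\[
\NTIME(p(n))\subseteq\RTIME\big(2^{m(n)}\,t(n)\log t(n)\cdot\poly(p(n))\big).
\]
\item For any $\eps>0$, $\C$ can be learned to error $\eps$ with $O(p(n)/\eps)$ samples in time $O(p(n)/\eps)$.
\end{enumerate}
\end{theorem}

In~\cite{BKST25}, $\eps^\star$ is an unspecified small constant, namely the fraction of errors that the decoder corrects.

\subsection{Basic properties: Proofs of parts (i) and (iii)}

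\begin{claim}\label{claim:structure}
$\C$ has the VC dimension, representations, and enumerability stated in Theorem~\ref{thm:main}.
\end{claim}

\begin{proof}
The sets $f_z^{-1}(1)$ are nonempty and pairwise disjoint. Hence a single positive point receives both labels, while no pair of points receives both $(1,1)$ and $(1,0)$. So $\VCdim(\C)=1$.

A decision tree for $f_z$ compares $z'$ with $z$, outputs $0$ at the first mismatch, and otherwise reads all of $i$. It has $O(n+\log p+N)=O(p)$ nodes, and $O(1)$ gates per node turn it into a circuit.

To build this tree from the seed $z$, find $w(e,x)$ bit by bit, using queries of the form ``does $u$ extend to some $w\in\zo^p$ with $U(e,x,w)=1$?'' Pad each query to a length $\poly(p)$ that exceeds the time needed to check $w$. The oracle language then has a linear-time verifier, so it lies in $\NTIME(p\log p,p)$.
\end{proof}

\begin{claim}\label{claim:learners}
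The learners in parts (i) and (iii) exist.
\end{claim}

\begin{proof}
Each learner draws $s$ examples and outputs the zero function if none is positive. Otherwise it reads $z$ from the first positive example. Both analyses use the inequality
\[
\mu(1-\mu)^s\le\mu \exp(-\mu s)\le 1/s\qquad(0\le\mu\le1).
\]

The slow learner finds $w(e,x)$ by exhaustive search and outputs $f_z$, in time $2^{O(p)}$. With $\mu=\D(f_z^{-1}(1))$, its expected error is $\mu(1-\mu)^s\le1/s$. Take $s=\lceil3/\eps\rceil$.

The fast learner marks, in a table of $N$ bits, the positions $i$ of the positive examples. It outputs the decision tree above with this table at the leaves, in time $O(p+s)$. It errs only on positive points that were not sampled, so its expected error is
\[
\sum_{y\in f_z^{-1}(1)}\D(y)(1-\D(y))^s\le N/s.
\]
Take $s=\lceil3N/\eps\rceil$.

In both cases, Markov's inequality shows that the error exceeds $\eps$ with probability at most $1/3$.
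\end{proof}

\section{Main reduction: Proof of part (ii)}\label{sec:reduction}

Let $A$ learn $\C$ to error $\eps^\star$ with $m$ samples in time $t$.

\subsection{Testing a candidate}

A \emph{trial} consists of positions $i_1,\dots,i_m\in[N]$ and a string of coins for $A$. In a \emph{random trial} these are all uniform and independent. Fix an index $z$. A string $u$ \emph{passes} a trial \emph{at $z$} if $A$, run with these coins on the examples
\[
\big((z,i_1),\Enc(u)_{i_1}\big),\ \dots,\ \big((z,i_m),\Enc(u)_{i_m}\big),
\]
outputs a hypothesis $h$ such that $h(z,i)\ne\Enc(u)_i$ for at most $N/200$ positions $i$.

\begin{lemma}\label{lem:test}
The string $u_z$ passes a random trial at $z$ with probability at least $2/3$. For every fixed trial, at most $2^m$ strings pass at $z$.
\end{lemma}

\begin{proof}
The first statement is the guarantee of $A$ for the target $f_z$ and the uniform distribution on $\{z\}\times[N]$.

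For the second, suppose that $u$ and $v$ both pass and produce the same $m$ labels. Then $A$ returns the same $h$ for both. So $\Enc(u)$ and $\Enc(v)$ are within distance $N/200$ of the same string, and $u=v$ by Lemma~\ref{lem:distance}. There are only $2^m$ sequences of labels.
\end{proof}

\subsection{Searching for the certificate}

Let $L\in\NTIME(p)$, and let machine $e$ be its verifier. Finitely many inputs can be hardwired, so we assume that $n$ is large enough that $e\le p$ and $U(e,\cdot,\cdot)$ agrees with the verifier. On input $x\in\zo^n$, run the following algorithm.

\begin{tcolorbox}[colback=white,arc=1mm,boxrule=0.25mm]
\begin{enumerate}[label=\arabic*.]
\item Let $S_0$ contain only the empty string.
\item For $j=1,\dots,p$: draw $p$ random trials, and let $S_j$ consist of the one-bit extensions of strings in $S_{j-1}$ that pass at least one of these trials at $(e,x,j)$.
\item Accept if $U(e,x,w)=1$ for some $w\in S_p$.
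\end{enumerate}
\end{tcolorbox}

\paragraph{Runtime.} By Lemma~\ref{lem:test}, $|S_j|\le p2^m$ for every $j$, whatever the input and the trials. So there are at most $2p^32^m$ tests in all. A test computes one encoding, runs $A$ once, and evaluates $h$ at $N$ points, in time $t\log t\cdot\poly(p)$. Step~3 takes time $2^m\poly(p)$. The total is $2^m\,t\log t\cdot\poly(p)$.

\paragraph{Correctness.} The algorithm accepts only when it holds a valid certificate, so it never accepts an $x\notin L$. Suppose $x\in L$. By Lemma~\ref{lem:test}, the length-$j$ prefix of $w(e,x)$ fails all $p$ trials of round $j$ with probability at most $3^{-p}$. Thus, except with probability $p3^{-p}\le1/3$, every prefix passes a trial of its round. In that case $w(e,x)\in S_p$ by induction on $j$, and the algorithm accepts.\hfill$\square$

\section{Proof of Theorem~\ref{thm:main} and its corollaries}

Claims~\ref{claim:structure} and~\ref{claim:learners} give the size bounds and parts (i) and (iii). Section~\ref{sec:reduction} gives part (ii). This proves Theorem~\ref{thm:main}. The two headline lower bounds of~\cite{BKST25} follow.

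\begin{corollary}
Let $p(n)=n$. If $\RP\ne\NP$, then learning $\C$ to error $\eps^\star$ with $O(\log n)$ samples takes superpolynomial time.
\end{corollary}

\begin{proof}
Otherwise part (ii) gives $\NTIME(n)\subseteq\RP$, and every language in $\NP$ reduces to one in $\NTIME(n)$ by padding.
\end{proof}

\begin{corollary}
Let $p$ be a polynomial, and suppose that some language in $\NTIME(p)$ lies outside $\RTIME(2^{\gamma p})$ for a constant $\gamma>0$. Then $\C$ cannot be learned to error $\eps^\star$ with $\gamma p/3$ samples in time $2^{\gamma p/3}$. In particular, the sample complexity of learning $\C$ to error $\eps^\star$ in polynomial time is $\Theta(p)$.
\end{corollary}

\begin{proof}
By part (ii), such a learner would decide the language in randomized time $2^{2\gamma p/3}\poly(p)$. The matching upper bound is part (iii).
\end{proof}

\end{document}
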